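\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L_\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\title[The sharp order of uniform in time averaging]{The Sharp Order of Uniform in Time Averaging for Stochastic Differential Equations with H\"older Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
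\maketitle

\begin{abstract}
We consider fully coupled slow-fast Stochastic Differential Equations (SDEs) with independent, uniformly elliptic noises and recurrent drifts of polynomial growth. The coefficients are of class $C^\alpha$ in the slow variable, $\alpha\in(0,2)\setminus\{1\}$, with values in a H\"older space of arbitrarily small order in the fast variable. We prove that the weak error in the averaging principle is $O(\epsilon^{\min\{\alpha,1\}})$, uniformly in time, and that this order cannot be improved. Earlier results for H\"older coefficients give the exponent $\alpha/2$, even on bounded time intervals. Thus the exponent is doubled for $\alpha<1$, and order one requires only slightly more than one derivative, instead of two. No monotonicity is assumed. If the slow diffusion coefficient does not depend on the fast variable, the bound holds in total variation for $\alpha<1$ and in Wasserstein distance for $\alpha>1$. The improvement comes from a regularity estimate, uniform in $\epsilon$, for the law of the slow-fast system.

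\smallskip
\noindent{\sc Keywords.} Averaging, uniform in time approximation, H\"older coefficients, regularisation by noise, sharp rates.

\smallskip
\noindent{\sc AMS Classification (MSC 2020).} 60H10, 60J60, 35B27, 47D07.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is how the order of convergence in the averaging principle, over the whole time axis, depends on the smoothness of the coefficients. Our answer rests on a regularity property of the law of a slow-fast system. We discuss averaging first and this property second.

\medskip
{\bf Averaging.} For $\epsilon\in(0,1]$, let $Z_t=(X_t,Y_t)\in\R^n\times\R^d$ solve
\begin{align}
dX_t&=b(X_t,Y_t)\,dt+\sqrt2\,\sigma(X_t,Y_t)\,dW_t,\label{slow}\\
dY_t&=\epsilon^{-1}g(X_t,Y_t)\,dt+\sqrt{2/\epsilon}\;a(X_t,Y_t)\,dB_t,\label{fast}
\end{align}
where $W$ and $B$ are independent Brownian motions. Put $\Sigma=\sigma\sigma^T$ and $A=aa^T$. Holding the slow variable fixed gives the frozen process
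\begin{equation}\label{frozen}
dY^{x,y}_\tau=g(x,Y^{x,y}_\tau)\,d\tau+\sqrt2\,a(x,Y^{x,y}_\tau)\,dB_\tau,\qquad Y_0^{x,y}=y.
\end{equation}
Let $\mu^x$ be its invariant measure and write $\bar\phi(x)=\int\phi(x,y)\mu^x(dy)$. The averaging principle \cite{Kh} says that $X$ is approximated, as $\epsilon\to0$, by the solution of
\begin{equation}\label{averaged}
d\bar X_t=\bar b(\bar X_t)\,dt+\sqrt2\,\bar\Sigma(\bar X_t)^{1/2}\,dW_t .
\end{equation}
We look for the largest $\rho$ such that
\begin{equation}\label{goal}
\sup_{t\ge0}\big|\E f(X_t)-\E f(\bar X_t)\big|\le C\epsilon^\rho .
\end{equation}

Crisan, Dobson, Goddard, Ottobre and Souttar \cite[Theorems 3.2 and 3.6]{CDGOS}, building on \cite{BDOZ}, proved this Uniform in Time (UiT) bound with $\rho=1$ for drifts of polynomial growth. They require two derivatives of the coefficients in $x$ and four in $y$. They also require exponential decay of the derivatives of the frozen and averaged semigroups, which they deduce, when $\sigma$ and $a$ do not depend on $y$, from monotonicity conditions on $b$ and $g$. General criteria for passing from local to UiT bounds were later given by Schuh and Souttar \cite{SS}.

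For less regular coefficients, R\"ockner, Sun and Xie \cite{RSX} obtained the weak order $\epsilon^{\alpha/2}$ on bounded time intervals, where $\alpha\in(0,2]$ is the H\"older exponent in the slow variable; see also \cite{RX}. The closest work to ours is that of Xie and Zhang \cite{XZ}. They prove UiT diffusion approximation and averaging, for the joint law and the invariant measure, with weighted H\"older coefficients and only polynomial mixing. In particular, they already dispense with monotonicity. In our parametrisation (their $\varepsilon^2$ is our $\epsilon$), their main result \cite[Theorem 1.1]{XZ} again gives the order $\epsilon^{\alpha/2}$, for $\alpha\le1$ and test functions of class $C^\beta$, $\beta>\alpha$.

We show that, for \eqref{slow}--\eqref{fast}, the correct exponent is
\[
\rho=\min\{\alpha,1\},\qquad \alpha\in(0,2)\setminus\{1\}.
\]
Theorem \ref{main} is the upper bound and Theorem \ref{sharp} is a matching lower bound. To our knowledge the upper bound is new even on bounded time intervals. Our hypotheses are weaker than those of \cite{CDGOS}. The framework of \cite{XZ} is wider than ours in other respects: it allows singular homogenisation terms, correlated noises, and diffusion matrices that degenerate or grow at infinity. Independence of the noises cannot be dropped from our theorem (Example \ref{ex:corr}).

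\medskip
{\bf Regularity of the law.} The exponent $\alpha/2$ appears when one mollifies a corrector in $x$, as in \cite{RSX,RX}, and bounds the resulting remainders in the supremum norm. However, these remainders oscillate at wavelength $\sqrt\epsilon$, and they are integrated against the law of $Z_t$. We prove that this law has fractional derivatives in $x$, uniformly in $\epsilon$, although the fast part of the generator is of size $\epsilon^{-1}$ and is only H\"older continuous in $x$. Moving these derivatives onto the law gains the missing power of $\epsilon$.

The idea that nondegenerate noise improves rates for rough coefficients is familiar for Euler schemes \cite{BDG,Ho,JM}, and the doubling of an order by duality recalls the Aubin--Nitsche argument for finite elements. Proving Besov regularity of a law by freezing coefficients goes back to \cite{FP}; see also \cite{Ro}. Freezing at the point where each frequency block is evaluated is a device from Schauder theory, used for instance in \cite{HWZ}. What is new here is the uniformity in $\epsilon$ and its use in averaging.

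\medskip
Section \ref{sec:not} contains notation and assumptions, and Section \ref{sec:main} the main results. Section \ref{sec:pre} collects estimates on the frozen and averaged semigroups. Section \ref{sec:law} establishes the regularity of the law, and Section \ref{sec:avg} deduces the averaging results. Section \ref{sec:ex} contains the lower bound and examples. Two lemmas of a standard nature are proved in the appendix.

\section{Notation and Assumptions}\label{sec:not}

The generator of \eqref{slow}--\eqref{fast} is $\fL=\cL_S+\epsilon^{-1}\cL^x$ and that of \eqref{averaged} is $\bar\cL$, where
\[
\cL_S=(b,\nabla_x)+\Sigma:\nabla_x^2,\qquad \cL^x=(g,\nabla_y)+A:\nabla_y^2,\qquad \bar\cL=(\bar b,\nabla_x)+\bar\Sigma:\nabla_x^2 .
\]
The semigroups of $Z$, of \eqref{frozen} and of \eqref{averaged} are $\cP^\epsilon_t$, $P^x_\tau$ and $\bar\cP_t$. We fix $\alpha\in(0,2)\setminus\{1\}$, set $\rho=\alpha\wedge1$, and use the following notation.

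\begin{itemize}
\item $\jb z=(1+|z|^2)^{1/2}$ and $w(x,y)=\jb x\jb y$. The initial datum of $Z$ is $(x_0,y_0)$, and $w_0=w(x_0,y_0)$.
\item For a continuous function $\varphi$ on a Euclidean space, $\gamma,m\ge0$ and $\ell\in(0,1]$,
\[
\|\varphi\|_{\gamma,m;\ell}=\sup_z\,\jb z^{-m}\|\varphi(z+\ell\,\cdot)\|_{C^\gamma(B(0,1))},\qquad \|\varphi\|_{\gamma,m}=\|\varphi\|_{\gamma,m;1}.
\]
For an integer $\gamma\ge1$, $C^\gamma$ means $C^{\gamma-1,1}$.
\item $D_hF(x,y)=F(x+h,y)-F(x,y)$. For $\eta\in(0,1)$,
\[
\nn F_{\ell,\eta,m}=\max_{j=0,1,2}\ \sup_{x\in\R^n,\ 0<|h|\le1}\Big(\frac{\ell}{|h|}\Big)^{j\alpha/2}\jb x^{-m}\,\|D_h^jF(x,\cdot)\|_{\eta,m}.
\]
This is a $C^\alpha$ norm in $x$, at length scale $\ell$, with values in a weighted $C^\eta$ space.
\item $\Gamma_Q$ is the centred Gaussian density on $\R^n$ with covariance $2Q$, and $\Gamma_r=\Gamma_{rI}$. The operator $G_r=e^{r\Delta}$ is convolution with $\Gamma_r$ in $x$. The symbols $\Delta$ and $\partial_i$ refer to $x$.
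\item The constants $C,M$ may increase from line to line. They depend on the constants in the assumptions and on fixed exponents. They never depend on $\epsilon$, on times, on scales such as $\ell$ and $r$, on points, or on test functions.
\end{itemize}

We record three facts about these norms. First, the Leibniz rule
\begin{equation}\label{leibniz}
D_h^j(FF')(x)=\sum_{i=0}^j\binom ji D_h^iF(x)\,D_h^{j-i}F'(x+ih)
\end{equation}
gives $\nn{FF'}_{\ell,\eta,m+m'}\le C\nn F_{1,\eta,m}\nn{F'}_{\ell,\eta,m'}$. Second, iterating $D_h=\frac12D_{2h}-\frac12D_h^2$ until the increment is of size one, and using $\alpha\neq1$, gives $|D_hF|\le C\nn F_{1,\eta,m}w^m|h|^\rho$ for $|h|\le1$. Hence, for $0<\kappa\le\rho$ and all $x,z,y$,
\begin{equation}\label{firstdiff}
|F(x,y)-F(z,y)|\le C\nn F_{1,\eta,m}\,w(x,y)^m\jb{x-z}^m|x-z|^\kappa .
\end{equation}
Third, if $F$ depends on $x$ only, then
\begin{equation}\label{zyg}
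\nn F_{\ell,\eta,m}\le C\|F\|_{\alpha,m;\ell},\qquad \|F\|_{\alpha,m}\le C\nn F_{1,\eta,m}.
\end{equation}
The first inequality is elementary. The second is the classical description of $C^\alpha$, $\alpha\ne1$, by second differences \cite[Chapter V, \S4]{St}, applied after multiplication by a cutoff.

\begin{assumption}[Regularity and growth]\label{A1}
There are $\delta\in(0,1)$ and $m_0,K\ge1$ such that every entry $F$ of $b,\Sigma,g,A$ satisfies $\nn F_{1,\delta,m_0}\le K$. Moreover $|g(x,y)|\le K\jb y^{m_0}$.
\end{assumption}

\begin{assumption}[Ellipticity]\label{A2}
For some $\lambda\in(0,1]$, all eigenvalues of $\Sigma(x,y)$ and of $A(x,y)$ lie in $[\lambda,\lambda^{-1}]$.
\end{assumption}

\begin{assumption}[Recurrence]\label{A3}
For each $N>0$ there is $R_N$ such that
\[
(g(x,y),y)\le-N\ \text{ if }|y|\ge R_N,\qquad (b(x,y),x)\le-N\ \text{ if }|x|\ge R_N\jb y^{m_0}.
\]
\end{assumption}

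\begin{note}\label{note:ass}
(1) Suppose the coefficients are \emph{separately} $C^{\alpha_0}$ in $x$, $\alpha_0\le2$, and $C^{\delta_0}$ in $y$, $\delta_0\le1$, with polynomially growing local norms. Then $D_h^jF$ is $O(|h|^{j\alpha_0/2})$ in $C^0$ and $O(1)$ in $C^{\delta_0}$. By interpolation, the regularity in Assumption \ref{A1} holds for every $\alpha<\alpha_0$, with $\delta=\delta_0(1-\alpha/\alpha_0)$.

(2) The condition on $g$ in Assumption \ref{A3} is the recurrence condition of \cite{PV}. The condition on $b$ holds, after enlarging $m_0$, if $(b,x)\le-c|x|^p+K\jb y^m$ for some $c,p,m>0$.

(3) By (1) and (2), Assumptions 1--4 of \cite{CDGOS} imply ours for every $\alpha\in(1,2)$. The monotonicity conditions, Assumptions 5 and 6 there, are not needed.

(4) All the SDEs below have continuous, elliptic coefficients and do not explode (Lemma \ref{lem:mom} and its proof). They are therefore weakly well posed \cite{SV}.
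\end{note}

\section{Main Results}\label{sec:main}

Assumptions \ref{A1}--\ref{A3} are in force from now on.

\begin{theorem}\label{main}
Let $\beta\in(\rho,2]$ and $m\ge0$. There are $C,M$ such that, for all $\epsilon\in(0,1]$, $t>0$, $x\in\R^n$ and $y\in\R^d$,
\begin{equation}\label{maineq}
\big|\cP^\epsilon_tf(x,y)-\bar\cP_tf(x)\big|\le C\,\epsilon^{\rho}\,(t\wedge1)^{\beta/2-\rho}\,\|f\|_{\beta,m}\,w(x,y)^M .
\end{equation}
If $\Sigma$ does not depend on $y$ and $\beta\ge1$, then $\|f\|_{\beta,m}$ can be replaced by $\|f\|_{\beta-1,m}$.
\end{theorem}

The choice $\beta=2$ gives \eqref{goal} for every $f\in C_b^2$. When $\Sigma=\Sigma(x)$ and $\bar X_0=x_0$, the choices $\beta=1$ and $\beta=2$ give, respectively,
\begin{align*}
\|\mathrm{Law}(X_t)-\mathrm{Law}(\bar X_t)\|_{TV}&\le C\epsilon^\alpha(t\wedge1)^{1/2-\alpha}w_0^M&&\text{if }\alpha<1,\\
\sup_{t\ge0}W_1\big(\mathrm{Law}(X_t),\mathrm{Law}(\bar X_t)\big)&\le C\epsilon\,w_0^M&&\text{if }\alpha>1.
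\end{align*}

The main step is to show that $Y_t$ is close to equilibrium given $X_t$. Fix
\begin{equation}\label{kappa}
\kappa=\alpha\ \text{ if }\alpha<1,\qquad \kappa\in(2-\alpha,1)\ \text{ if }\alpha>1 .
\end{equation}

\begin{theorem}\label{local}
Let $\eta\in(0,\delta]$ and $m,q\ge0$. For all $\ell,\epsilon\in(0,1]$ and $t>0$,
\[
\big|\E[\phi(X_t,Y_t)-\bar\phi(X_t)]\big|\le Cw_0^M\nn\phi_{\ell,\eta,m}\Big(\jb{t/\epsilon}^{-q}+\epsilon^\rho\ell^{\kappa-2\rho}(t\wedge1)^{-\kappa/2}\Big).
\]
\end{theorem}

\begin{corollary}\label{joint}
Let $\pi^\epsilon$ and $\bar\pi$ be the invariant probability measures of $Z$ and $\bar X$. For $\beta\in(\rho,2]$ we have $|\pi^\epsilon(f)-\bar\pi(f)|\le C\epsilon^\rho\|f\|_{\beta,m}$ for functions $f$ of $x$. If $\alpha>1$ or $\Sigma=\Sigma(x)$, then also
\[
w_0^{-M}\sup_{t\ge1}\big|\E\phi(Z_t)-\bar\cP_t\bar\phi(x_0)\big|+\big|\pi^\epsilon(\phi)-\bar\pi(\bar\phi)\big|\le C\epsilon^\rho\nn\phi_{1,\eta,m}.
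\]
In the remaining case this last bound holds with any exponent smaller than $\rho$.
\end{corollary}

\begin{theorem}\label{sharp}
For each $\alpha\in(0,2)\setminus\{1\}$ there are a system satisfying Assumptions \ref{A1}--\ref{A3}, with $n=2$, $d=1$ and constant $\Sigma,A$, a function $f\in C_c^\infty(\R^2)$ and $c>0$ such that
\[
\liminf_{t\to\infty}\big|\cP_t^\epsilon f(0,0)-\bar\cP_tf(0)\big|\ge c\,\epsilon^\rho\qquad\text{for all }\epsilon\in(0,1].
\]
\end{theorem}

\begin{note}
For Lipschitz coefficients, Theorem \ref{main} and Note \ref{note:ass} give every order below one. We do not decide whether order one is attained at this endpoint. Also, unlike \cite[Theorem 3.2]{CDGOS}, we do not compute $M$.
\end{note}

\section{Preliminary Results on the frozen and averaged semigroups}\label{sec:pre}

The first two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:mom}
For every $k\ge0$, $\ \sup_{\epsilon\le1}\sup_{t\ge0}\E\,w(Z_t)^k\le Cw_0^M$.
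\end{lemma}

The proof also bounds the moments at bounded stopping times. It\^o's formula and localisation therefore give, for $0<T\le t$,
\begin{equation}\label{ito}
\E\,U(0,Z_t)=\E\,U(T,Z_{t-T})+\int_0^T\E\big[(\fL-\partial_s)U(s,Z_{t-s})\big]\,ds,
\end{equation}
whenever $U$ is continuous, $C^{1,2}$ for $s>0$, and satisfies $|U|\le Cw^M$ and $|(\fL-\partial_s)U|\le\vartheta(s)w^M$ with $\vartheta\in L^1(0,T)$. The same argument justifies Duhamel's formula for $P^x_\tau$.

We also use the following standard fact \cite[Chapter 2]{LB}. The semigroup of a non-explosive elliptic diffusion with locally H\"older coefficients maps bounded continuous data to classical solutions of the backward equation, continuous up to time zero. By truncation, moment bounds and interior estimates, this extends to data of polynomial growth.

\begin{lemma}\label{lem:sg}
Let $L=(\mathsf g,\nabla)+\mathsf A:\nabla^2$ on $\R^p$, where $\lambda I\le\mathsf A\le\lambda^{-1}I$, $|\mathsf g(z)|\le K\jb z^{m_0}$, and $(\mathsf g(z),z)\le-N$ for $|z|\ge R_N$ and every $N$. Suppose that $\|\mathsf g\|_{\gamma,m_0}+\|\mathsf A\|_{\gamma,m_0}\le\Lambda$ for some $\gamma\in(0,2)\setminus\{1\}$ and $\Lambda\ge1$. Then the semigroup $P_\tau$ of $L$ has a unique invariant probability measure $\mu$. For all $m,q\ge0$ there are $C,M$, independent of $\Lambda$, such that:
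\begin{enumerate}
\item[(i)] $\mu(\jb\cdot^m)\le C$, $\ \|P_\tau\varphi\|_{0,m}\le C\|\varphi\|_{0,m}$, and $\|P_\tau\varphi-\mu(\varphi)\|_{0,M}\le C\jb\tau^{-q}\|\varphi\|_{0,m}$;
\item[(ii)] for $j\in\{1,2\}$, $0\le\beta\le j$ and $\ell=\sqrt{\tau\wedge1}$,
\[
\|\nabla^jP_\tau\varphi\|_{\gamma,M;\ell}\le C\Lambda^M\ell^{\beta-j}\jb\tau^{-q}\|\varphi\|_{\beta,m}.
\]
\end{enumerate}
\end{lemma}

From now on $k(\tau)$ stands for a function $(\tau\wedge1)^{\theta-1}\jb\tau^{-q}$. Here $\theta\in(0,1]$ is a constant which may decrease from line to line, and $q\ge2$ can be chosen at will, at the price of larger $C$ and $M$. Convolutions of such functions, and the tails $\int_\tau^\infty k$, are again bounded by $Ck(\tau)$. We put $k_\epsilon(s)=\epsilon^{-1}k(s/\epsilon)$, so that
\begin{equation}\label{keps}
\int_0^\infty k_\epsilon(s)\,ds\le C,\qquad k_\epsilon(s)\le C/s .
\end{equation}

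Apply Lemma \ref{lem:sg} to $\cL^x$, with $\gamma=\delta$ and $\Lambda=C\jb x^{m_0}$. The constants in (i) are then uniform in $x$. For $S^x_\tau=P^x_\tau-\mu^x$ and $0<\eta\le\delta$ we obtain
\begin{align}
\|S_\tau^x\varphi\|_{2+\eta/2,M}&\le C\jb x^Mk(\tau)\|\varphi\|_{\eta,m},&&\tau>0,\label{S1}\\
\|P^x_\tau\varphi\|_{\eta,M}&\le C\jb x^M\tau^{-\eta/2}\|\varphi\|_{0,m},&&0<\tau\le1.\label{S2}
\end{align}
Indeed, \eqref{S1} follows from (i) and (ii) with $\beta=\eta$, because removing the scaling from a $C^{\eta/2}$ norm costs $\ell^{-\eta/2}$; one can take $\theta=\eta/4$. For \eqref{S2}, interpolate between (i) and (ii) with $j=1$, $\beta=0$.

The next result is a finite-difference version of the transfer formulas of \cite{PV,CDGOS}.

\begin{proposition}\label{prop:par}
Let $0<\eta\le\delta$ and $\nn\phi_{\ell,\eta,m}\le1$. Set $\psi(\tau,x,y)=S^x_\tau[\phi(x,\cdot)](y)$. Then $\nn{\bar\phi}_{\ell,\eta,M}\le C$, and
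\[
\nn\Psi_{\ell,\eta/8,M}\le Ck(\tau)\qquad\text{for }\Psi=\psi(\tau),\ \nabla_y\psi(\tau),\ \nabla_y^2\psi(\tau),\ \cL^x\psi(\tau).
\]
\end{proposition}

\begin{proof}
Fix $|h|\le1$, and put $\psi_j=D_h^j\psi$, $\eta_j=2^{-j-1}\eta$ and $e_j=(|h|/\ell)^{j\alpha/2}$. We prove by induction on $j\le2$ that
\begin{equation}\label{ind}
\|\psi_j(\tau,x,\cdot)\|_{2+\eta_j,M}\le C\jb x^Mk(\tau)e_j,\qquad |D_h^j\bar\phi(x)|\le C\jb x^Me_j .
\end{equation}
For $j=0$ this follows from \eqref{S1} and Lemma \ref{lem:sg}(i). For $j\ge1$, \eqref{leibniz} gives $\partial_\tau\psi_j=\cL^x\psi_j+F_j$, where
\[
F_j(\tau,x,\cdot)=\sum_{i=1}^j\binom ji(D_h^i\cL^x)\,\psi_{j-i}(\tau,x+ih,\cdot)
\]
and $D_h^i\cL^x$ has coefficients $D_h^ig$ and $D_h^iA$. By Assumption \ref{A1}, the inequality $\ell\le1$ and the induction hypothesis,
\[
\|F_j(\tau,x,\cdot)\|_{\eta_{j-1},M}\le C\jb x^Mk(\tau)e_j .
\]
Duhamel's formula reads
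\[
\psi_j(\tau)=P^x_\tau D_h^j\phi-D_h^j\bar\phi+\int_0^\tau P^x_{\tau-s}F_j(s)\,ds .
\]
As $\tau\to\infty$ the left side tends to zero pointwise. Dominated convergence gives
\[
D_h^j\bar\phi=\mu^x(D_h^j\phi)+\int_0^\infty\mu^x(F_j(s))\,ds,
\]
which proves the second bound in \eqref{ind}. Substituting back,
\[
\psi_j(\tau)=S^x_\tau D_h^j\phi+\int_0^\tau S^x_{\tau-s}F_j(s)\,ds-\int_\tau^\infty\mu^x(F_j(s))\,ds,
\]
and the first bound follows from \eqref{S1}. The statement on $\cL^x\psi$ follows from the product rule.
\end{proof}

\begin{corollary}\label{cor:avg}
The operator $\bar\cL$ satisfies the hypotheses of Lemma \ref{lem:sg} with $\gamma=\alpha$, for suitable constants. In particular, for $j\in\{1,2\}$, $0\le\beta\le j$ and $\ell=\sqrt{s\wedge1}$,
\begin{equation}\label{avgder}
\nn{\nabla^j\bar\cP_sf}_{\ell,\delta,M}\le C\ell^{\beta-j}\jb s^{-2}\|f\|_{\beta,m}.
\end{equation}
\end{corollary}

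\begin{proof}
Ellipticity is preserved by averaging. Regularity and growth follow from Proposition \ref{prop:par} and \eqref{zyg}. For recurrence, let $E_x=\{y:R_N\jb y^{m_0}>|x|\}$. Then
\[
(\bar b(x),x)\le-N\big(1-\mu^x(E_x)\big)+C\jb x^{m_0+1}\int_{E_x}\jb y^{m_0}\mu^x(dy).
\]
All moments of $\mu^x$ are bounded uniformly in $x$, so the right side tends to $-N$ as $|x|\to\infty$. Finally, \eqref{avgder} follows from Lemma \ref{lem:sg}(ii) and \eqref{zyg}.
\end{proof}

\section{Regularity of the law in the slow variable}\label{sec:law}

In this section $H$ is either the constant $1$ or an entry of $\Sigma$, $g$ or $A$. Note that $\kappa<1$ and $\kappa\le\rho$. The trivial bound for the expectation below is $r^{-1/2}$. The gain $r^{\kappa/2}$ expresses, in dual form, that the law of $Z_t$ has $\kappa$ derivatives in $x$ at scales larger than $\sqrt\epsilon$.

\begin{proposition}\label{prop:law}
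Let $0<\eta\le\delta$, and let $\Psi$ be continuous with $\|\Psi(z,\cdot)\|_{\eta,m}\le\jb z^m$ for all $z\in\R^n$. Then, for $r\in(0,1]$ and $t>0$,
\[
\big|\E[(H\,\partial_iG_r\Psi)(Z_t)]\big|\le Cw_0^M(t\wedge1)^{-\kappa/2}\,r^{(\kappa-1)/2}\,(1+\epsilon/r)^{\rho/2}.
\]
\end{proposition}

\begin{proof}
Decreasing $\eta$, we may assume $\eta\le\rho$. By \eqref{firstdiff},
\begin{align*}
|H\partial_iG_r\Psi-\partial_iG_r(H\Psi)|(x,y)&\le\int|\partial_i\Gamma_r(x-z)|\,|H(x,y)-H(z,y)|\,|\Psi(z,y)|\,dz\\
&\le Cw(x,y)^Mr^{(\kappa-1)/2}.
\end{align*}
In view of Lemma \ref{lem:mom}, it suffices to treat $H=1$.

\smallskip
\emph{Step 1: freezing.} Fix $z\in\R^n$. Let $V=V^z$ be the semigroup of $\Sigma(z,y):\nabla_x^2+\epsilon^{-1}\cL^z$ applied to $\partial_i\Gamma_r(x-z)\Psi(z,y)$. It is a classical solution of
\begin{equation}\label{Veq}
\partial_sV=\epsilon^{-1}\cL^zV+\Sigma(z,y):\nabla_x^2V,
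\end{equation}
and so are its $x$ derivatives, since the coefficients do not depend on $x$. The fast component of this frozen system is independent of $W$. Conditionally on it, the slow component is Gaussian. Hence
\[
V(s,x,y)=\E\big[\partial_i\Gamma_{rI+Q_s}(x-z)\,\Psi(z,Y^{z,y}_{s/\epsilon})\big],\qquad Q_s=\int_0^s\Sigma(z,Y^{z,y}_{u/\epsilon})\,du .
\]
Write $p_s=\jb z^M\Gamma_{2(r+s)/\lambda}(x-z)$, with $M$ subject to our convention. The eigenvalues of $rI+Q_s$ lie between $\lambda(r+s)$ and $(r+s)/\lambda$. Therefore Lemma \ref{lem:sg}(i) gives
\begin{equation}\label{Vx}
\|\nabla_x^jV(s,x,\cdot)\|_{0,m}\le C(r+s)^{-(j+1)/2}p_s,\qquad 0\le j\le4 .
\end{equation}
For $s\le1$ and $\kappa'\in\{0,\kappa\}$ we also have
\begin{equation}\label{pint}
\int p_s\,\jb{x-z}^M|x-z|^{\kappa'}dz\le C\jb x^M(r+s)^{\kappa'/2}.
\end{equation}

\smallskip
\emph{Step 2: regularity in $y$.} Fix $x$ and regard \eqref{Veq} as an equation in $(s,y)$ with a source. Let $s_1=\min\{s/2,\epsilon\}$. Duhamel's formula for $\nabla_x^2V$ on $[s-s_1,s]$ and \eqref{S2} give
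\begin{align*}
\|\nabla_x^2V(s)\|_{\eta,M}\le C\jb z^M\Big[&\Big(\frac\epsilon{s_1}\Big)^{\eta/2}\|\nabla_x^2V(s-s_1)\|_{0,m}\\
&+\int_{s-s_1}^s\Big(\frac{\epsilon}{s-u}\Big)^{\eta/2}\|\nabla_x^4V(u)\|_{0,m}\,du\Big].
\end{align*}
For $u\in[s/2,s]$ we have $r+u\ge(r+s)/2$ and $p_u\le Cp_s$. Since also $s_1\le r+s$, \eqref{Vx} yields
\begin{equation}\label{Vxy}
\|\nabla_x^2V(s,x,\cdot)\|_{\eta,M}\le C(1+\epsilon/s)^{\eta/2}(r+s)^{-3/2}p_s .
\end{equation}
Now use Duhamel's formula on $[0,s]$:
\[
V(s)=P^z_{s/\epsilon}V(0)+\int_0^sP^z_{(s-u)/\epsilon}\big[\Sigma(z,\cdot):\nabla_x^2V(u)\big]du .
\]
The $y$ derivatives of $P^z_\tau\varphi$ and $S^z_\tau\varphi$ coincide, and $\|V(0,x,\cdot)\|_{\eta,m}\le Cr^{-1/2}p_0$. So \eqref{S1} and \eqref{Vxy} give, for $j=1,2$,
\begin{equation}\label{Vy}
\begin{split}
\epsilon^{-1}\|\nabla_y^jV(s,x,\cdot)\|_{0,M}\le{}&Ck_\epsilon(s)r^{-1/2}p_0\\
&+C\int_0^sk_\epsilon(s-u)(1+\epsilon/u)^{\eta/2}(r+u)^{-3/2}p_u\,du .
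\end{split}
\end{equation}
The factor $\epsilon^{-1}$ has been absorbed by $k_\epsilon$, whose integral is bounded independently of $\epsilon$.

\smallskip
\emph{Step 3: unfreezing.} By \eqref{Veq},
\[
\mathcal R^z:=(\fL-\partial_s)V^z=\big(\Sigma(x,y)-\Sigma(z,y)\big):\nabla_x^2V^z+(b,\nabla_xV^z)+\epsilon^{-1}(\cL^x-\cL^z)V^z .
\]
Let $T=t\wedge1$. For each $z$, \eqref{Vx} and \eqref{Vy} allow us to apply \eqref{ito}:
\begin{equation}\label{itoV}
\E\big[\partial_i\Gamma_r(X_t-z)\Psi(z,Y_t)\big]=\E\,V^z(T,Z_{t-T})+\int_0^T\E\,\mathcal R^z(s,Z_{t-s})\,ds .
\end{equation}
The integral of the left side over $z$ is $\E[\partial_iG_r\Psi(Z_t)]$. On the right we insert the bounds \eqref{Vx}, \eqref{Vy} and \eqref{firstdiff}, and integrate over $z$ using \eqref{pint} and Lemma \ref{lem:mom}. The first term contributes at most
\[
Cw_0^M(r+T)^{-1/2}\le Cw_0^MT^{-\kappa/2}r^{(\kappa-1)/2}.
\]
The second contributes at most $Cw_0^M\int_0^1\vartheta(s)\,ds$, where
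\[
\vartheta(s)=(r+s)^{\frac{\kappa-3}2}+(r+s)^{-1}+k_\epsilon(s)r^{\frac{\kappa-1}2}+\int_0^sk_\epsilon(s-u)\Big(1+\frac\epsilon u\Big)^{\frac\eta2}(r+u)^{\frac{\kappa-3}2}du .
\]
The second term of $\vartheta$ is bounded by a multiple of the first. Since $\kappa<1$, the substitution $u=rv$ gives
\[
\int_0^\infty\Big(1+\frac\epsilon u\Big)^{\frac\eta2}(r+u)^{\frac{\kappa-3}2}du\le r^{\frac{\kappa-1}2}\Big(1+\frac\epsilon r\Big)^{\frac\eta2}\int_0^\infty\Big(1+\frac1v\Big)^{\frac\eta2}(1+v)^{\frac{\kappa-3}2}dv,
\]
and the last integral is finite. By \eqref{keps}, $\int_0^1\vartheta\le Cr^{(\kappa-1)/2}(1+\epsilon/r)^{\eta/2}$. This proves the proposition.
\end{proof}

We now combine the regularity of the law with that of the function being integrated.

\begin{lemma}\label{lem:dual}
Let $0<\eta\le\delta$ and $\nn\Psi_{\ell,\eta,m}\le1$. For all $t>0$,
\[
\big|\E[(H\,(G_\epsilon-I)\Psi)(Z_t)]\big|+\epsilon\,\big|\E[(\cL_SG_\epsilon\Psi)(Z_t)]\big|\le Cw_0^M\,\epsilon^\rho\ell^{\kappa-2\rho}(t\wedge1)^{-\kappa/2}.
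\]
\end{lemma}

\begin{proof}
The kernel $\Delta\Gamma_u$ is even and has integral zero, so
\[
\Delta G_u\Psi(x,y)=\frac12\int\Delta\Gamma_u(h)\,D_h^2\Psi(x-h,y)\,dh .
\]
For all $h\in\R^n$, $\|D_h^2\Psi(x-h,\cdot)\|_{\eta,m}\le C\jb x^m\jb h^m\min\{1,(|h|/\ell)^\alpha\}$. Put $\chi(u)=\min\{1,(\sqrt u/\ell)^\alpha\}$ and $\Psi_u=\partial_j\Delta G_{u/2}\Psi=\partial_jG_{u/4}\Delta G_{u/4}\Psi$. For $u\le1$ we obtain
\begin{equation}\label{Psiu}
|\Delta G_u\Psi|\le Cw^mu^{-1}\chi(u),\qquad\|\Psi_u(x,\cdot)\|_{\eta,m}\le C\jb x^mu^{-3/2}\chi(u).
\end{equation}
We claim that, for $r\in(0,1]$,
\begin{equation}\label{J}
J(r):=1+\int_r^1u^{\kappa/2-2}\chi(u)\,du\le C\ell^{\kappa-2\rho}r^{\rho-1}.
\end{equation}
If $\alpha<1$, then $\kappa=\rho=\alpha$ and the integrand is at most $\ell^{-\alpha}u^{\alpha-2}$. If $\alpha>1$, split the integral at $u=\ell^2$. Both parts are at most $C\ell^{\kappa-2}$, because $\kappa+\alpha>2$. This proves \eqref{J}.

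Since $\partial_uG_u=\Delta G_u$,
\begin{equation}\label{tele}
\partial_jG_r\Psi=\partial_jG_1\Psi-\int_r^1G_{u/2}\Psi_u\,du .
\end{equation}
Differentiate \eqref{tele} in $x_i$, and apply Proposition \ref{prop:law} to each $\partial_iG_{u/2}\Psi_u$. With \eqref{Psiu}, this gives
\begin{equation}\label{second}
\big|\E[(H\,\partial_i\partial_jG_r\Psi)(Z_t)]\big|\le Cw_0^M(t\wedge1)^{-\kappa/2}(1+\epsilon/r)^{\rho/2}J(r).
\end{equation}
We have $(G_\epsilon-I)\Psi=\int_0^\epsilon\Delta G_r\Psi\,dr$, and this integral converges absolutely by \eqref{Psiu}. The bound on the first term of the lemma therefore follows from \eqref{J}, \eqref{second} and
\[
\int_0^\epsilon(1+\epsilon/r)^{\rho/2}r^{\rho-1}dr\le C\epsilon^\rho .
\]
The second order part of $\epsilon\cL_SG_\epsilon\Psi$ is covered by \eqref{second} with $r=\epsilon$ and $H=\Sigma_{ij}$. For its first order part, \eqref{tele}, \eqref{Psiu} and $u^{-3/2}\le u^{\kappa/2-2}$ give the pointwise bound $|(b,\nabla_xG_\epsilon\Psi)|\le Cw^MJ(\epsilon)$. We conclude by \eqref{J} and Lemma \ref{lem:mom}.
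\end{proof}

\section{Averaging: Proof of Theorem \ref{main} and of Theorem \ref{local}}\label{sec:avg}

\subsection{Heuristics}
This subsection is for orientation only. The averaging error is a time integral of expectations of centred functions $\phi-\bar\phi$. If $\Phi$ solves the Poisson equation $\cL^x\Phi=\bar\phi-\phi$, It\^o's formula formally trades $\phi-\bar\phi$ for $\epsilon\cL_S\Phi$. As $\Phi$ has only $\alpha$ derivatives in $x$, it must be replaced by $G_\epsilon\Phi$. Both $\Phi-G_\epsilon\Phi$ and $\epsilon\cL_SG_\epsilon\Phi$ are of size $\epsilon^{\alpha/2}$, but by Lemma \ref{lem:dual} their expectations are of size $\epsilon^\rho$.

In the proof we use the function $\psi$ of Proposition \ref{prop:par} instead of its time integral $\Phi$. This gives an estimate at each fixed time, and it avoids differentiating $\nabla^2\bar\cP_sf$ in $s$.

\subsection{Proof of Theorem \ref{local}}
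Normalise $\nn\phi_{\ell,\eta,m}=1$, and put $\mathcal E(t)=\epsilon^\rho\ell^{\kappa-2\rho}(t\wedge1)^{-\kappa/2}$. Let $\psi$ be as in Proposition \ref{prop:par} and set $U(s)=G_\epsilon\psi(s/\epsilon)$. This function is continuous, polynomially bounded, and $C^{1,2}$ for $s>0$. Since $\partial_\tau\psi=\cL^x\psi$,
\begin{align*}
\epsilon(\fL-\partial_s)U={}&\epsilon\cL_SG_\epsilon\psi+\sum_ig_i\,(G_\epsilon-I)\partial_{y_i}\psi+\sum_{i,j}A_{ij}\,(G_\epsilon-I)\partial_{y_i}\partial_{y_j}\psi\\
&-(G_\epsilon-I)(\cL^x\psi),
\end{align*}
where $\psi$ is evaluated at $\tau=s/\epsilon$. By Proposition \ref{prop:par}, the right side is bounded pointwise by $Ck(s/\epsilon)w^M$, so \eqref{ito} applies with $T=t$. The same proposition allows us to apply Lemma \ref{lem:dual} to each term:
\[
\big|\E[(\fL-\partial_s)U(s,Z_{t-s})]\big|\le Cw_0^Mk_\epsilon(s)\,\mathcal E(t-s).
\]
Split $(0,t)$ at $t/2$, and use the first bound in \eqref{keps} on the first half and the second bound on the second half. This gives $\int_0^tk_\epsilon(s)\mathcal E(t-s)\,ds\le C\mathcal E(t)$. Next, Lemma \ref{lem:sg}(i) gives $|U(t,x_0,y_0)|\le Cw_0^M\jb{t/\epsilon}^{-q}$. Thus
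\[
|\E\,U(0,Z_t)|\le Cw_0^M\big(\jb{t/\epsilon}^{-q}+\mathcal E(t)\big).
\]
Finally, $U(0)-(\phi-\bar\phi)=(G_\epsilon-I)(\phi-\bar\phi)$. By Proposition \ref{prop:par} and Lemma \ref{lem:dual}, its expectation at $Z_t$ is at most $Cw_0^M\mathcal E(t)$ in absolute value. \qed

\subsection{Proof of Theorem \ref{main}}
Since $\beta>\rho$, we can choose $\kappa$ in \eqref{kappa} so that $\beta+\kappa>2\rho$. Let $u_s=\bar\cP_sf$ and $\phi_s=\cL_Su_s$, so that $\bar\phi_s=\bar\cL u_s=\partial_su_s$. Let $\ell_s=\sqrt{s\wedge1}$. Use \eqref{avgder} with exponent $\beta$ for $j=2$, and with exponent $\beta\wedge1$ for $j=1$. The product rule gives
\begin{equation}\label{phis}
\nn{\phi_s}_{\ell_s,\delta,M}\le C\ell_s^{\beta-2}\jb s^{-2}\|f\|_{\beta,m}.
\end{equation}
If $\Sigma=\Sigma(x)$ and $\beta\ge1$, take instead $\phi_s=(b,\nabla u_s)$. This leaves $\phi_s-\bar\phi_s$ unchanged. By \eqref{avgder} with $j=1$ and exponent $\beta-1$, the bound \eqref{phis} then holds with $\|f\|_{\beta-1,m}$. In either case, normalise the relevant norm of $f$ to be one.

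Formula \eqref{ito} with $U(s)=u_s$ and $T=t$ gives
\[
\cP_t^\epsilon f(x_0,y_0)-\bar\cP_tf(x_0)=\int_0^t\E\big[\phi_s(Z_{t-s})-\bar\phi_s(X_{t-s})\big]ds .
\]
For each $s$, apply Theorem \ref{local} with $\ell=\ell_s$ and $q=2$. The error is at most $Cw_0^M(I_1+I_2)$, where
\begin{align*}
I_1&=\int_0^t(s\wedge1)^{\beta/2-1}\jb s^{-2}\jb{(t-s)/\epsilon}^{-2}ds,\\
I_2&=\epsilon^\rho\int_0^t(s\wedge1)^{(\beta+\kappa)/2-\rho-1}\jb s^{-2}\big((t-s)\wedge1\big)^{-\kappa/2}ds .
\end{align*}
Let $t\le2$. Splitting at $t/2$ gives $I_1\le Ct^{\beta/2}\min\{1,\epsilon/t\}\le C\epsilon^\rho t^{\beta/2-\rho}$. The term $I_2$ is bounded by a Beta integral, which converges because $\beta+\kappa>2\rho$ and $\kappa<2$. Hence $I_2\le C\epsilon^\rho t^{\beta/2-\rho}$. For $t>2$, splitting at $s=1$ and $s=t-1$ gives $I_1\le C\epsilon$ and $I_2\le C\epsilon^\rho$. This proves \eqref{maineq}. \qed

\subsection{Proof of Corollary \ref{joint}}
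Write
\[
\E\phi(Z_t)-\bar\cP_t\bar\phi(x_0)=\E[\phi(Z_t)-\bar\phi(X_t)]+\cP^\epsilon_t\bar\phi(x_0,y_0)-\bar\cP_t\bar\phi(x_0).
\]
Theorem \ref{local}, with $\ell=1$, bounds the first term on the right. By Proposition \ref{prop:par} and \eqref{zyg}, $\|\bar\phi\|_{\alpha,M}\le C\nn\phi_{1,\eta,m}$. For the remaining difference we apply Theorem \ref{main}, with $\beta=\alpha$ if $\alpha>1$, and with $\beta=1$ if $\alpha<1$ and $\Sigma=\Sigma(x)$. In the remaining case we take $\beta=\alpha$ and use Assumption \ref{A1} with a smaller H\"older exponent.

By Lemma \ref{lem:mom} and the Krylov--Bogoliubov theorem, $\pi^\epsilon$ exists and its moments are bounded uniformly in $\epsilon$. It is unique by ellipticity. Integrate the bound just proved, and \eqref{maineq}, against $\pi^\epsilon(dx_0,dy_0)$. Then let $t\to\infty$, using Lemma \ref{lem:sg}(i) for $\bar\cP_t$. \qed

\section{Sharpness and Examples}\label{sec:ex}

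\begin{proof}[Proof of Theorem \ref{sharp}]
The Weierstrass function $\omega(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx)$ belongs to $C_b^\alpha(\R)$. Consider
\begin{align*}
dX^1_t&=-X^1_t\,dt+\sqrt2\,dW^1_t,\\
dX^2_t&=\big(-X^2_t+\omega(X^1_t)Y_t\big)dt+\sqrt2\,dW^2_t,\\
dY_t&=\epsilon^{-1}\big(-Y_t+\omega(X^1_t)\big)dt+\sqrt{2/\epsilon}\,dB_t,
\end{align*}
started at the origin. Assumptions \ref{A1}--\ref{A3} hold. The measure $\mu^x$ is Gaussian with mean $\omega(x_1)$, so $\bar b_2(x)=-x_2+\omega(x_1)^2$. Since $B$ is independent of $X^1$,
\[
\E[\omega(X_s^1)Y_s]=\int_0^{s/\epsilon}e^{-\tau}\,\E[\omega(X^1_s)\omega(X^1_{s-\epsilon\tau})]\,d\tau .
\]
Moreover $\E X_t^2=\int_0^te^{-(t-s)}\E[\omega(X_s^1)Y_s]\,ds$, where the superscript denotes the coordinate. The same formula holds for $\bar X^2$, with $\omega(X^1_s)$ in place of $Y_s$. Let $\xi$ be the stationary version of $X^1$ and let $f_0(x)=x_2$. Then
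\begin{equation}\label{exact}
\lim_{t\to\infty}\big(\bar\cP_tf_0(0)-\cP^\epsilon_tf_0(0,0)\big)=\frac12\int_0^\infty e^{-\tau}\,\E\big|\omega(\xi_{\epsilon\tau})-\omega(\xi_0)\big|^2d\tau .
\end{equation}
For $0<h\le1$, Parseval's identity gives
\[
\int_0^{2\pi}|\omega(x+h)-\omega(x)|^2dx=4\pi\sum_{j\ge0}4^{-j\alpha}\sin^2(2^{j-1}h)\ge ch^{2\rho}.
\]
For the last inequality, keep the term with $2^jh\in[1,2)$ if $\alpha<1$, and the term $j=0$ if $\alpha>1$. For $s\le1$, the Gaussian density of $(\xi_0,\xi_s-\xi_0)$ is at least $cs^{-1/2}$ on $[0,2\pi]\times[\sqrt s/2,\sqrt s]$. Hence $\E|\omega(\xi_s)-\omega(\xi_0)|^2\ge cs^\rho$, and \eqref{exact} is at least $c_1\epsilon^\rho$ for some $c_1>0$.

It remains to truncate $f_0$. Take $\zeta\in C_c^\infty(\R^2)$ equal to one on the unit ball, and put $f=\zeta(\cdot/R)f_0$. Then $\|f_0-f\|_{2,2}\le C/R$. By Theorem \ref{main}, the error for $f_0-f$ is at most $C\epsilon^\rho/R$ at all times. Choose $R$ so that $C/R\le c_1/2$.
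\end{proof}

\begin{example}[Double wells]
Let $n=d=1$, let $\sigma$ and $a$ be nonzero constants, and take
\[
b=x-x^3+b_0(x,y),\qquad g=y-y^3+g_0(x,y).
\]
Suppose that $b_0,g_0$ are bounded, with bounded H\"older continuous first derivatives. Theorem \ref{main} gives order $\epsilon$ in $W_1$, uniformly in time, with no restriction on the size of $b_0$ or $g_0$. It also covers the system $b=-x-y$, $g=4y-y^3$ and the observable $f(x)=x^2$, studied numerically in \cite[Example 8.3]{CDGOS}, without truncating either.
\end{example}

\begin{example}[Correlated noises]\label{ex:corr}
Drive both equations by the same Brownian motion:
\[
dX_t=(Y_t-X_t)\,dt+\sqrt2\,dW_t,\qquad dY_t=-\epsilon^{-1}Y_t\,dt+\sqrt{2/\epsilon}\,dW_t .
\]
In equilibrium, It\^o's formula gives $\E[XY]=(\epsilon+2\sqrt\epsilon)/(1+\epsilon)$ and $\E|X|^2=1+\E[XY]$, whereas $\E|\bar X|^2=1$. The error is of order $\sqrt\epsilon$, although the coefficients are smooth.
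\end{example}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Fix $k>0$. Put $\xi=\jb z^2$ and $\Theta(\tau,z)=\xi^{k+2}(\xi+\tau)^{-2}$, so that $\Theta(\tau,z)\le\Theta(0,z)=\xi^k$. We have
\[
k\Theta/\xi\le\partial_\xi\Theta\le(k+2)\Theta/\xi,\qquad |\partial_\xi^2\Theta|\le C\Theta/\xi^2,\qquad|\partial_\tau\Theta|\le2\Theta/\xi .
\]
Let $z_t$ be an It\^o process with drift $\mathsf b_t$ and covariation at most $2\lambda^{-1}I\,dt$. The drift of $\Theta(T-t,z_t)$ is at most $2(\mathsf b_t,z_t)\partial_\xi\Theta+C_k\Theta/\xi$. It is nonpositive when $(\mathsf b_t,z_t)\le-N:=-C_k/(2k)$. In any case it is at most
\[
C(1+|\mathsf b_t|)\jb{z_t}^{2k+4}(1+T-t)^{-2}.
\]
For $z_t=Y_{\epsilon t}$, the drift can be positive only when $|z_t|<R_N$, and it is then at most $C(1+T-t)^{-2}$. Hence $\E\jb{Y_t}^{2k}\le\jb{y_0}^{2k}+C$ for all $t$. For $z_t=X_t$, it can be positive only when $|X_t|<R_N\jb{Y_t}^{m_0}$, and it is then at most $C\jb{Y_t}^M(1+T-t)^{-2}$. Hence $\E\jb{X_t}^{2k}\le\jb{x_0}^{2k}+C\jb{y_0}^M$.

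These computations are first carried out up to the exit time of $Z$ from a ball. Since $\Theta(T-t,z)\ge\xi^k(1+T)^{-2}$, they exclude explosion and bound the moments at bounded stopping times. Fatou's lemma removes the localisation, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sg}(i)]
Polynomial mixing under this recurrence condition is due to Veretennikov \cite{Ve}. To make the uniformity of the constants visible, we give a proof by the method of Ca\~nizo and Mischler \cite{CM}. We may assume $q\ge1$.

Let $V_k=\jb\cdot^k$. The preceding proof gives $P_\tau V_k\le V_k+C$. By the Krylov--Bogoliubov theorem there is an invariant probability measure $\mu$ with $\mu(V_k)\le C$ for each $k$.

Fix $k\ge\max\{m,4\}$ and let $P=P_2$. Direct computation gives $LV_k\le C-V_{k-2}$ and $LV_{k-2}\le C$. The latter implies $PV_{k-2}\le P_sV_{k-2}+C$ for $s\le2$. Thus $PV_k\le V_k-2PV_{k-2}+C$. With $\mathcal V=V_k+V_{k-2}$, it follows that
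\begin{equation}\label{drift}
P\mathcal V\le\mathcal V-V_{k-2}+C_0 .
\end{equation}
Choose $R$ so that $V_{k-2}\ge8C_0$ outside $B(0,R)$. The Krylov--Safonov Harnack inequality \cite{KS} states that nonnegative solutions of $\partial_sv=Lv$ on $(0,3)\times B(0,R+1)$ satisfy $\inf_{B(0,R)}v(2,\cdot)\ge c_0v(1,0)$. The constant $c_0>0$ depends only on $p$, $\lambda$, $R$ and $\sup_{B(0,R+1)}|\mathsf g|$. Hence $P(z,\cdot)\ge c_0P_1(0,\cdot)$ for $|z|<R$.

For a signed measure $\nu$ of total mass zero, set $\|\nu\|=|\nu|(\mathcal V)+2C_0c_0^{-1}|\nu|(1)$. This norm is comparable to $|\nu|(V_k)$. We claim that
\begin{equation}\label{contr}
\|\nu P\|\le\|\nu\|-\tfrac12|\nu|(V_{k-2}).
\end{equation}
If $|\nu|(V_{k-2})>2C_0|\nu|(1)$, this follows from \eqref{drift} and $|\nu P|(1)\le|\nu|(1)$. Otherwise, the positive and negative parts of $\nu$ each give mass at least $|\nu|(1)/4$ to $B(0,R)$. Then $|\nu P|(1)\le(1-c_0/2)|\nu|(1)$, and \eqref{contr} again follows from \eqref{drift}.

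Take $\nu_j=(\delta_z-\mu)P^j$. Then $|\nu_j|(V_{k+2q})\le D:=C\jb z^{k+2q}$. H\"older's inequality gives $|\nu_j|(V_{k-2})\ge|\nu_j|(V_k)^{1+1/q}D^{-1/q}$. By \eqref{contr}, the numbers $a_j=\|\nu_j\|/D$ satisfy $a_{j+1}\le a_j-ca_j^{1+1/q}$. Hence $a_{j+1}^{-1/q}\ge a_j^{-1/q}+c/q$, and $a_j\le C\jb j^{-q}$. The identity $P_{2j+s}\varphi(z)-\mu(\varphi)=\nu_j(P_s\varphi)$, $0\le s\le2$, gives the stated decay. Uniqueness of $\mu$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sg}(ii)]
We use the interior Schauder estimate \cite[Sections 8.11--8.12]{Kr} in the following form. Suppose that $\partial_sv=L'v+F$ on $(-1,0]\times B(0,1)$, where $L'$ is uniformly elliptic, and $F$ and the coefficients of $L'$ are independent of time and of class $C^\gamma$. Then
\[
\|v(0,\cdot)\|_{C^{2+\gamma}(B(0,1/2))}\le C\big(\sup|v|+\|F\|_{C^\gamma}\big),
\]
with $C$ depending only on $p$, $\gamma$, the ellipticity and the $C^\gamma$ norms of the coefficients.

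Normalise $\|\varphi\|_{\beta,m}=1$ and fix $z_0$ and $\tau$. Put $\Lambda_0=2\Lambda\jb{z_0}^{m_0}$ and $r_0=\ell\Lambda_0^{-1/(\gamma\wedge1)}$. After parabolic rescaling of $\mathcal Q=(\tau-r_0^2,\tau]\times B(z_0,r_0)$ to unit size, the coefficients of $L$ have $C^\gamma$ norms bounded independently of $\Lambda$ and $z_0$. Define
\[
\Pi(z)=\begin{cases}\mu(\varphi)&\text{if }\tau\ge1,\\ \varphi(z_0)&\text{if }\tau<1,\ \beta\le1,\\ \varphi(z_0)+(\nabla\varphi(z_0),z-z_0)&\text{if }\tau<1,\ \beta>1.\end{cases}
\]
Since $\beta\le j$, we have $\nabla^j\Pi=0$. The function $v(s)=P_s\varphi-\Pi$ solves $\partial_sv=Lv+(\mathsf g,\nabla\Pi)$. We claim that
\[
\sup_{\mathcal Q}|v|\le C\jb{z_0}^M\ell^\beta\jb\tau^{-q}.
\]
For $\tau\ge1$ this follows from (i). For $\tau<1$, write $v=P_s(\varphi-\Pi)+(P_s\Pi-\Pi)$. On $\mathcal Q$ the second term is at most $Cs\jb{z_0}^M$, and $s\le\ell^2$. For the first term, use
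\[
|\varphi-\Pi|(z)\le C\jb{z_0}^m\jb{z-z_0}^{m+1}|z-z_0|^\beta,
\]
together with the bound $\E|z_s-z|^k\le C\jb z^Ms^{k/2}$, $s\le1$, for the diffusion $z_s$ started at $z$. This last bound follows from the moment estimates and the Burkholder--Davis--Gundy inequality. The claim is proved.

The rescaled source vanishes for $\tau\ge1$, and otherwise has $C^\gamma$ norm at most $Cr_0^2\Lambda_0\jb{z_0}^m\le C\ell^2\jb{z_0}^m$. The Schauder estimate now gives
\[
\|(\nabla^jP_\tau\varphi)(z_0+r_0\,\cdot)\|_{C^\gamma(B(0,1/2))}\le C\jb{z_0}^Mr_0^{-j}\ell^\beta\jb\tau^{-q}.
\]
This holds for every $z_0$. Passing from balls of radius $r_0/2$ to balls of radius $\ell$ costs a factor $C(\ell/r_0)^\gamma$. As $\ell/r_0$ is a fixed power of $\Lambda_0$, (ii) follows.
\end{proof}

\end{document}
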